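\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage[T1]{fontenc}
\begin{document}

\title[Ring closure and ring statistics in 2D-silica]{Deriving effective temperatures, energies, and occurrence probabilities in a two-dimensional silica network from ring closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In simulations of 2D-silica, rings and triplets of rings occur with Boltzmann weights of their local energies, but at inverse temperatures of about $5.1\beta$ and $2.7\beta$ rather than the bath value $\beta$. So far these factors have been fitted, as have the coefficients relating triplet energies to the angle mismatch. Here they are derived from the condition that every ring must close. We solve a harmonic bond-bending network with rigid bonds, in which ring sizes are treated as continuous variables. Rings obey an exact Boltzmann relation at $4.94\beta$, independent of temperature and force constant. Triplets have two inverse temperatures, $2.59\beta$ and $3.29\beta$, with a thermal average of $2.78\beta$. Triplet energies and probabilities follow from a single constant, fixed by the ring energies. For complementary triplets they match the published simulation data better than the earlier fit with four constants. The Aboav--Weaire parameter is 1.84. This lies within the experimental range for silica bilayers, but above the simulated value of 1.43.
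\end{abstract}

\section{Introduction}

A three-coordinated planar network is made up of rings whose sizes $n$ average to six. The size distribution is not fixed by topology, and neither are the correlations between rings. The latter are usually summarized by the Aboav--Weaire parameter $a$ \cite{Aboav,Weaire}, defined by
\begin{equation}
 n\,m(n)=6n-a(n-6)+\sigma^2 . \label{aw}
\end{equation}
Here $m(n)$ is the mean size of the neighbours of an $n$-ring and $\sigma^2$ is the variance of $n$.

Such statistics became measurable for an atomic glass with the imaging of silica bilayers \cite{Lichtenstein,Huang,Kumar}. Their interpretation has relied on bond angles. Rino et al.\ \cite{Rino} had already assigned harmonic strain energies to rings in bulk silica. B\"uchner et al.\ \cite{Buchner} noticed that three rings rarely meet at a corner if their ideal inner angles add up to a value far from $360^\circ$. A complementary view regards $6-n$ as a topological charge and $a$ as a measure of its screening \cite{Aste,Sadjadi}.

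The most detailed link between structure, energy and probability is due to Roy and Heuer \cite{RH1,RH2}, who analysed simulations of a 2D Yukawa model \cite{RHH}. They found Boltzmann relations for rings and triplets with strongly reduced effective temperatures. In \cite{RH1} the reduction was attributed to correlations of local energies, with ring closure named as one possible source. A solvable model illustrated the effect, but contained the correlation as a free parameter. In \cite{RH2} the effective temperatures were used as input, and the energies were expressed through angles by regression. Later studies have characterized ring correlations numerically for many systems and potentials \cite{Morley,Dirindin}. We are not aware of a calculation of the effective temperatures or of the regression coefficients.

This paper provides such a calculation. We use harmonic bond bending \cite{Keating} and treat the topological charges as continuous, as in Debye--H\"uckel theory. Both ideas are standard. The new results are the exact form of the angle mismatch energy and the resulting ring and triplet statistics, in which no coefficient other than the energy scale is left open.

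Section \ref{back} collects the empirical relations to be explained. The model is defined in section \ref{model} and solved in section \ref{theory}. Section \ref{comp} compares the solution with published data, and section \ref{disc} discusses its limits. No new simulations are involved.

\section{Boltzmann relations in random networks}
\label{back}

Let $y=\theta_n-120^\circ=60^\circ(n-6)/n$, where $\theta_n$ is the inner angle of a regular $n$-gon. For a triplet $t$ of rings $1,2,3$ sharing a Si particle, define
\begin{equation}
 s_t=\sum_{i=1}^3 n_iy_i^2,\qquad h_t=y_1+y_2+y_3 .
\end{equation}
Thus $h_t$ is the signed angle mismatch. Apart from terms linear in the ring sizes, the relations of \cite{RH2} read
\begin{eqnarray}
 P_n\propto \rme^{-\mu_{\rm ring}\beta E_n},\qquad & E_n=a_{\rm ring}\,ny^2, \label{empr}\\
 P_t\propto \nu_t\,\rme^{-\mu_{\rm triplet}\beta E_t},\qquad & E_t=a_{\rm ring}s_t+b_{\rm triplet}|h_t|+c_{\rm triplet}\sum_{i<j}|y_i+y_j| . \label{empt}
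\end{eqnarray}
Here $E_n$ and $E_t$ are mean local energies of minimized configurations, and $\nu_t=1,3,6$ counts permutations. Averaged over temperature, the fits give $\mu_{\rm ring}\approx5.1$ and $\mu_{\rm triplet}\approx2.7$ \cite{RH1}.

A ring receives one third of the energy of each of its particles, so $\mu_{\rm ring}=3$ would be unremarkable. It is the remaining factor of 1.7 that needs an explanation.

\section{Model approach}
\label{model}

\subsection{A model system: bond bending with rigid bonds}

We consider the periodic network of Si particles $v$, joined by bonds of equal and fixed length. Finite bond stiffness is treated in appendix B. Let $x_{vr}$ be the deviation from $120^\circ$ of the angle at $v$ inside ring $r$. The energy is
\begin{equation}
 E=\frac K2\sum_r\sum_{v\in r}x_{vr}^2=\frac K2|x|^2 .
\end{equation}
The angles are subject to three conditions:
\begin{eqnarray}
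 \sum_{r\ni v}x_{vr}=0, \label{c1}\\
 \frac1{n_r}\sum_{v\in r}x_{vr}=y_r, \label{c2}\\
 \sum_{v\in r}x_{vr}\,\bi d_{vr}=0 . \label{c3}
\end{eqnarray}
The first two are the angle sums at a particle and in a polygon. The third is ring closure, linearized about the regular polygon, with $\bi d_{vr}$ the unit vector from its centre to corner $v$.

To obtain (\ref{c3}), number the corners $\bi r_m$ and turn the edge $\bi r_{m+1}-\bi r_m$ by a small angle $\chi_m$. The ring stays closed to first order if
\[
 0=\sum_m\chi_m(\bi r_{m+1}-\bi r_m)=\sum_m(\chi_{m-1}-\chi_m)\,\bi r_m .
\]
The last bracket is the change of the inner angle, $x_{vr}-y_r$. Since $\sum_v\bi d_{vr}=0$, this is (\ref{c3}).

\subsection{Energy of a ring and a triplet}

Energies are allocated as in \cite{RH1,RH2}. A particle carries $\epsilon_v=(K/2)\sum_{r\ni v}x_{vr}^2$ and a ring carries $\frac13\sum_{v\in r}\epsilon_v$. The energy of a triplet is the sum over its three rings. All energies refer to the relaxed state, which minimizes $E$ at given ring sizes. Its total energy is denoted $E(y)$.

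\subsection{The harmonic ensemble}
\label{ens}

For the statistics we keep the lowest order in $y$. All coefficients in (\ref{c1})--(\ref{c3}) are then those of a honeycomb of $N=L\times L$ rings, with $L\ge4$. The ring sizes enter only through the right side of (\ref{c2}). We let the $y_r$ take real values with $\sum_ry_r=0$, and give them the probability density
\begin{equation}
 P(y)\propto\rme^{-\beta E(y)} . \label{gibbs}
\end{equation}
This completes the definition of the model. Section \ref{theory} contains no further approximation.

\section{Theory of ring and triplet statistics}
\label{theory}

\subsection{Energy from the angle mismatch}

The relaxation can be carried out for an arbitrary network, with rings of any size. Write $x_{vr}=y_r+\xi_{vr}$, and regard $\xi_r$ as a function on the particles that vanishes outside ring $r$. By (\ref{c2}) and (\ref{c3}), it lies in the range of the orthogonal projector
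\begin{equation}
 (\Pi_r)_{vv'}=\delta_{vv'}-\frac{1+2\,\bi d_{vr}\cdot\bi d_{v'r}}{n_r},\qquad v,v'\in r .
\end{equation}
Condition (\ref{c1}) becomes $\sum_r\xi_r=-h$, where $h_v$ is the mismatch of the triplet at $v$. It can be met precisely if $h=Q\lambda$ for some $\lambda$, where $Q=\sum_r\Pi_r$.

One solution is $\xi_r=-\Pi_r\lambda$. Any other differs from it by terms $\zeta_r=\Pi_r\zeta_r$ with $\sum_r\zeta_r=0$. These are orthogonal to it, because $\sum_r\Pi_r\lambda\cdot\zeta_r=\lambda\cdot\sum_r\zeta_r=0$. Hence it is the shortest solution, and
\begin{equation}
 E(y)=\frac K2\left[\sum_rn_ry_r^2+h\cdot Q^{-1}h\right], \label{mis}
\end{equation}
with the inverse taken on the range of $Q$. Thus the angle mismatch carries the entire interaction between rings. It enters quadratically, and with the same force constant as the single-ring term.

\subsection{Fluctuations of the ring sizes}

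On the honeycomb, $\Pi_r$ has the entries $\frac12,-\frac13,0,\frac16$ for corners that are $0,1,2,3$ bonds apart. Let $\bi e_1,\bi e_2,\bi e_3$ be the bond vectors leaving a particle, and put $f=\sum_j\rme^{\rmi\bi k\cdot\bi e_j}$. A plane wave in $y$ produces the mismatch amplitudes $(f^*,f)$ on the two sublattices. In this basis $Q$ has diagonal elements $3/2$ and the upper off-diagonal element
\[
 g=-\frac23f+\frac16\sum_j\rme^{-2\rmi\bi k\cdot\bi e_j}=-f+\frac16f^{*2}.
\]
With a unitary Fourier transform, (\ref{mis}) becomes $E=(K/2)\sum_{\bi k\neq0}|y_{\bi k}|^2/c(\bi k)$, where
\begin{equation}
 \frac1{c(\bi k)}=6+\frac{3|f|^2-2\,{\rm Re}(f^2g)}{9/4-|g|^2}
 =18\,\frac{27-6|f|^2-|f|^4+8\,{\rm Re}f^3}{81-36|f|^2-|f|^4+12\,{\rm Re}f^3}.
\end{equation}
Define $k_1=\bi k\cdot(\bi e_1-\bi e_2)$ and cyclically, and let $X=\sum_j\cos k_j$ and $Y=\sum_j\sin k_j$. Then $|f|^2=3+2X$ and $2\,{\rm Re}f^3=X^2+Y^2+12X+9$. This gives
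\begin{equation}
 c(\bi k)=\frac{(3-X)^2+3Y^2}{36\,(9+6X+Y^2)} . \label{ck}
\end{equation}
The determinant of $Q$ is $[(3-X)^2+3Y^2]/18$, which vanishes only at $\bi k=0$. Every $y$ with zero sum is therefore admissible. At small $k$ one finds $c\propto k^4$, the familiar law for disclinations in an elastic sheet \cite{Seung}.

The ensemble (\ref{gibbs}) is Gaussian, with $\langle y_ry_{r'}\rangle=c_{rr'}/\beta K$, where $c_{rr'}$ is the Fourier transform of $c(\bi k)$. We need only its diagonal element $c_0$ and the correlation coefficient $\rho$ of adjacent rings:
\begin{equation}
 c_0=\frac1N\sum_{\bi k}c(\bi k),\qquad \rho=\frac1{3Nc_0}\sum_{\bi k}X\,c(\bi k).
\end{equation}
For $L=12$, appendix A gives
\begin{equation}
 \mu\equiv\frac1{3c_0}=4.943,\qquad a=-6\rho=1.843 . \label{num}
\end{equation}

The second number is the Aboav--Weaire parameter. Indeed, $y=10^\circ(n-6)$ to lowest order, and the mean of $y$ on a neighbour of ring $r$ is $\rho y_r$. Therefore $n\,m(n)=6n+6\rho(n-6)$, which is (\ref{aw}) without its second-order term $\sigma^2$. Since $\langle h^2\rangle=3(1+2\rho)\langle y^2\rangle$, we also have
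\begin{equation}
 a=3-\langle h^2\rangle/\langle y^2\rangle .
\end{equation}
This is a direct relation between $a$ and the ring angles, of the kind left open in \cite{RH2}.

\subsection{Statistics of rings}

We now connect probabilities with local energies. Let $V$ be the space of all $x$ that obey (\ref{c1}) and (\ref{c3}), and let $\mathcal P$ be the orthogonal projector onto $V$. If $1_r$ denotes the indicator of the six angles of ring $r$, then $y_r=1_r\cdot x/6$.

A state is relaxed precisely if it is orthogonal to all elements of $V$ with $y=0$. The relaxed states therefore form the space $W$ spanned by the vectors $\mathcal P1_r$. They correspond linearly and one-to-one to the admissible $y$, so (\ref{gibbs}) is an isotropic Gaussian on $W$. Comparing covariances gives $1_r\cdot\mathcal P1_{r'}=36c_{rr'}$.

We call $\varphi^r=\mathcal P1_r/(6c_0)$ the strain cloud of ring $r$. Its average over the angles of ring $r'$ is $c_{rr'}/c_0$. Moreover,
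\begin{equation}
 |\varphi^r|^2=3\mu,\qquad \varphi^r\cdot\varphi^{r'}=3\mu\rho\quad\mbox{for adjacent rings}. \label{gram}
\end{equation}

Now fix $y$ on a cluster of rings, and split $x=\bar x+x'$. Here $\bar x$ lies in the span of the clouds of the cluster, and $x'$ is orthogonal to that span. The two parts are independent, $x'$ has zero mean, and the fixed values determine $\bar x$ and depend on it alone. For any quadratic local energy $\epsilon$ it follows that
\begin{equation}
 P({\rm cluster})\propto\rme^{-\beta K|\bar x|^2/2},\qquad
 \langle\epsilon\,|\,{\rm cluster}\rangle=\epsilon(\bar x)+{\rm const}. \label{key}
\end{equation}
The probability is governed by the energy of the whole cloud, whereas the local energy records only a part of it.

For a single ring, $\bar x=y\varphi^r$. The symmetry of the hexagon and (\ref{c1}) force $\varphi^r=(1,-\frac12,-\frac12)$ at each of the six particles of the ring. These contribute 9 to $|\varphi^r|^2$, and one third of this is assigned to the ring. With (\ref{gram}) and (\ref{key}) we obtain
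\begin{equation}
 E_n-E_6=\frac K4\,6y^2,\qquad P_n\propto\rme^{-\mu\beta(E_n-E_6)} . \label{ring}
\end{equation}
These are the two relations (\ref{empr}), with
\begin{equation}
 a_{\rm ring}=K/4,\qquad \mu_{\rm ring}=\mu=4.94 .
\end{equation}
The factor $\mu$ depends neither on $K$ nor on $\beta$.

\subsection{The strain cloud}
\label{cloud}

To see why $\mu$ exceeds 3, and to prepare for triplets, we follow $\varphi^r$ outwards. Six bonds leave the ring. By mirror symmetry the angles at their outer ends are $(b,b,-2b)$, where the two equal ones belong to first-neighbour rings.

Consider one such neighbour. Its two nearest angles are $-\frac12$, and its two middle angles are $b$. The radial components of $\bi d$ at the nearest, middle and farthest corners are $-\sqrt3/2$, $0$ and $\sqrt3/2$. Closure (\ref{c3}) therefore forces the two \emph{farthest} angles to be $-\frac12$ as well. The ring average is $(2b-2)/6=\rho$, so that
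\begin{equation}
 b=1-a/2 .
\end{equation}

At each of the twelve far particles the angles are $(-\frac12,\frac14+\frac\delta2,\frac14-\frac\delta2)$. They belong, in this order, to a first-, second- and third-neighbour ring. To find $\delta$, note that $1_r-\mathcal P1_r$ is a linear combination of the constraint vectors of (\ref{c1}) and (\ref{c3}). Hence
\begin{equation}
 \varphi^r_{vr'}=\psi_{vr'}-\frac13\sum_{r''\ni v}\psi_{vr''},\qquad
 \psi_{vr'}=\frac\mu2\,\delta_{rr'}+\bi p_{r'}\cdot\bi d_{vr'} . \label{airy}
\end{equation}
The function $\psi$ is a lattice analogue of the Airy stress function \cite{Seung}. By averaging over the point group we may take $\bi p_r=0$, and $\bi p_{r'}$ radial in the first three shells. The values of $\psi$ then have the following form:
\begin{itemize}
\item $-A$, $0$ and $A$ at the nearest, middle and farthest corners of a first neighbour;
\item $-B$ at the nearest corner of a second neighbour, and $-B/2$ at the two next corners;
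\item $-D$ at the two nearest corners of a third neighbour.
\end{itemize}
Evaluating (\ref{airy}) at the three kinds of particles gives
\[
 \frac23\left(\frac\mu2+A\right)=1,\qquad \frac B3=b,\qquad \frac13\left(2A+\frac B2+D\right)=-\frac12 .
\]
Since $\delta=D-B/2$, we find
\begin{equation}
 \delta=\mu-\frac92-3b . \label{delta}
\end{equation}
Numerically, $b=0.0786$ and $\delta=0.2070$.

The $6+6+12$ particles considered so far contribute $9+36b^2+12(\frac38+\frac12\delta^2)$ to $|\varphi^r|^2=3\mu$. Thus $\mu-\frac92\ge12b^2+2\delta^2$. On the other hand, (\ref{delta}) and the Cauchy--Schwarz inequality give $(\mu-\frac92)^2\le\frac54(12b^2+2\delta^2)$. For every $L\ge4$ we conclude that
\begin{equation}
 \frac92+3(2-a)^2\le\mu\le\frac{23}4 . \label{bound}
\end{equation}
No lattice sum is needed for this result. Closure of the adjacent rings copies their strain to their far side, and this alone raises $\mu$ from 3 to at least $9/2$.

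\subsection{Generalization to triplets}

For a triplet, $\bar x=\sum_{i=1}^3\alpha_i\varphi^i$ and $y_i=\alpha_i+\rho\sum_{j\ne i}\alpha_j$. All 13 particles of the triplet lie in the part of each cloud determined in section \ref{cloud}. Their angles are listed in table \ref{tv}. A particle with angles $x_0,x_1,x_2$ contributes $\frac32x_0^2+\frac12(x_1-x_2)^2$ to $|\bar x|^2$.

\begin{table}[ht]
\caption{\label{tv}Angles of $\bar x$ on a triplet; $(i,j,k)$ is a permutation of $(1,2,3)$. The weight is the fraction of the particle energy assigned to the triplet. The angle $x_0$ lies in ring $i$, except in the second row, where it lies outside the triplet.}
\centering\small
\begin{tabular}{lccll}
\hline
Particle & Number & Weight & $x_0$ & $\pm(x_1-x_2)$\\
\hline
centre & 1 & 1 & $\alpha_i-\frac12(\alpha_j+\alpha_k)$ & $\frac32(\alpha_j-\alpha_k)$\\
shared by $i,j$ only & 3 & 2/3 & $-\frac12(\alpha_i+\alpha_j)-2b\alpha_k$ & $\frac32(\alpha_i-\alpha_j)$\\
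next one along ring $i$ & 6 & 1/3 & $\alpha_i+b\alpha_j-\frac12\alpha_k$ & $3b\alpha_j+\delta\alpha_k$\\
tip of ring $i$ & 3 & 1/3 & $\alpha_i-\frac12(\alpha_j+\alpha_k)$ & $\delta(\alpha_j-\alpha_k)$\\
\hline
\end{tabular}
\end{table}

Both the total and the local energy are symmetric under permutations of the $\alpha_i$. They therefore split into a symmetric mode ($+$), with equal $\alpha_i$, and two difference modes ($-$), with $\sum_i\alpha_i=0$. The symmetric mode changes the mismatch, while the difference modes leave it unchanged.

In each mode the local energy is $(K/2)\,w_\pm\sum_i\alpha_i^2$. Adding the rows of table \ref{tv} gives
\begin{eqnarray}
 w_+&=&0+(1+2b)^2+\left[\frac{(1+2b)^2}4+\frac{(3b+\delta)^2}3\right]+0=1.739,\\
 w_-&=&\frac94+\left[\frac94+\left(\frac12-2b\right)^2\right]+\left[\frac74-\frac b2+4b^2-b\delta+\frac{\delta^2}3\right]\nonumber\\
 &&+\left[\frac98+\frac{\delta^2}2\right]=7.497 .
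\end{eqnarray}
By (\ref{gram}), the corresponding coefficients of the total energy are $\mu(3-a)$ and $\mu(3+a/2)$. According to (\ref{key}), each mode then obeys a Boltzmann relation with its own factor,
\begin{equation}
 \mu_+=\frac{\mu(3-a)}{w_+}=3.29,\qquad \mu_-=\frac{\mu(3+a/2)}{w_-}=2.59 .
\end{equation}
A single triplet temperature can thus hold only approximately. For any triplet, the ratio of $-\ln P$ to $\beta E_t$, both measured from 666, lies between $\mu_-$ and $\mu_+$. A natural single value is the ratio of their thermal averages. Each of the three modes contributes $1/2$ to the mean of $-\ln P$, so this ratio is
\begin{equation}
 \mu_{\rm triplet}=\frac3{1/\mu_++2/\mu_-}=2.78 .
\end{equation}

Finally we return from $\alpha$ to $y$. One has $y=(1-a/3)\alpha$ in the symmetric mode and $y=(1+a/6)\alpha$ in the difference modes. Their contributions to $\sum_iy_i^2$ are $h_t^2/3$ and $s_t/6-h_t^2/3$, respectively. Inserting $K=4a_{\rm ring}$, we arrive at
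\begin{eqnarray}
 E_t-E_{666}&=&a_{\rm ring}\left(1.463\,s_t+4.87\,h_t^2\right), \label{Et}\\
 -\ln\frac{P_t}{\nu_tP_{666}}&=&\beta a_{\rm ring}\,\frac{6\mu}{6+a}\left(s_t+\frac{3a}{3-a}\,h_t^2\right)\nonumber\\
 &=&\beta a_{\rm ring}\left(3.781\,s_t+18.07\,h_t^2\right). \label{Pt}
\end{eqnarray}
These equations replace (\ref{empt}). The constants $\mu_{\rm triplet}$, $b_{\rm triplet}$ and $c_{\rm triplet}$ no longer appear.

\section{Prediction of energies and probabilities}
\label{comp}

\subsection{Effective temperatures}

Table \ref{tm} compares the calculated factors with the simulations. For $L=12$ both agree to within 5\%, with no adjustable parameter. The simulated cell is a square containing only 16 rings. Our value of $\mu_{\rm ring}$ for 16 rings is 4.62, so the agreement should not be trusted to better than about 10\%. The theory also explains why $\mu_{\rm triplet}$ is much smaller than $\mu_{\rm ring}$: a triplet contains a larger share of its own strain cloud.

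\begin{table}[ht]
\caption{\label{tm}Inverse effective temperatures in units of $\beta$, and the Aboav--Weaire parameter.}
\centering\small
\begin{tabular}{lccccc}
\hline
 & $\mu_{\rm ring}$ & $\mu_{\rm triplet}$ & $\mu_-$ & $\mu_+$ & $a$\\
\hline
Theory, $L=4$ & 4.62 & 2.63 & 2.41 & 3.19 & 1.85\\
Theory, $L=6$ & 4.89 & 2.77 & 2.56 & 3.29 & 1.84\\
Theory, $L=12$ & 4.94 & 2.78 & 2.59 & 3.29 & 1.84\\
Simulation, $T=0.015$ \cite{RH2} & 5.17 & 2.74 & & & 1.43\\
Simulation, average over $T$ \cite{RH1} & 5.1 & 2.7 & & & \\
Experiment, five samples \cite{Kumar} & & & & & 1.8--2.2\\
\hline
\end{tabular}
\end{table}

\subsection{Ring and triplet distributions}

We take one constant from \cite{RH2}, namely $a_{\rm ring}=1.95\times10^{-6}\,{\rm deg}^{-2}$ at $T=0.015$. It was obtained from ring energies, without reference to probabilities or triplets.

Applying the theory to integer sizes requires a convention for terms beyond second order. We follow \cite{RH2}, using the exact polygon angles and writing $ny^2$ for $6y^2$. The linearized angles would lower the excess energies and logarithms below by up to about a quarter.

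For rings we use (\ref{ring}) together with the size multiplier of \cite{RH2}. The condition $\langle n\rangle=6$ fixes this multiplier at a factor 0.782 per added side. For $n=4,\dots,9$ one obtains
\begin{eqnarray*}
 \mbox{theory:}\quad & 0.058,\ 0.289,\ 0.360,\ 0.202,\ 0.069,\ 0.017,\\
 \mbox{simulation:}\quad & 0.051,\ 0.273,\ 0.381,\ 0.226,\ 0.059,\ 0.011 .
\end{eqnarray*}

For triplets we remove all terms linear in size by pairing $t$ with its complement $t^*$, in which each $n$ is replaced by $12-n$ \cite{RH1}. Table \ref{tt} lists
\begin{equation}
 \Delta E=E_t+E_{t^*}-2E_{666},\qquad \Lambda=-\ln\frac{P_tP_{t^*}}{\nu_t^2P_{666}^2}
\end{equation}
for all such pairs in which both simulated probabilities exceed $5\times10^{-4}$. It also shows the fit (\ref{empt}), evaluated with the constants given in \cite{RH2}. These are $\langle a_{\rm ring}\rangle=1.9\times10^{-6}$ and, at $T=0.015$, $b_{\rm triplet}=2.25\times10^{-4}$, $c_{\rm triplet}=7.29\times10^{-5}$ and $\mu_{\rm triplet}\beta=182.5$.

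\begin{table}[ht]
\caption{\label{tt}Complementary triplets at $T=0.015$. The simulation values are computed from the triplet table of \cite{RH2}. Starred pairs contain a triplet that was too rare to enter the energy regression of \cite{RH2}.}
\centering\small
\begin{tabular}{l|ccc|ccc}
\hline
 & \multicolumn{3}{c|}{$10^3\Delta E$} & \multicolumn{3}{c}{$\Lambda$}\\
Pair & simulation & (\ref{Et}) & fit & simulation & (\ref{Pt}) & fit\\
\hline
566/667 & 3.2 & 5.6 & 10.0 & 1.39 & 1.12 & 1.82\\
567/567 & 1.4 & 7.3 & 9.7 & 1.52 & 1.27 & 1.78\\
557/577 & 9.4 & 13.1 & 15.7 & 2.81 & 2.44 & 2.86\\
556/677 & 14.2 & 15.3 & 19.9 & 3.77 & 3.26 & 3.64\\
467/568 & 20.7 & 23.4 & 24.7 & 4.81 & 4.36 & 4.50\\
477/558 & 19.4 & 24.8 & 26.4 & 4.83 & 4.45 & 4.82\\
466/668 & 28.2 & 26.1 & 26.9 & 5.78 & 5.30 & 4.92\\
468/468 & 32.8 & 35.1 & 36.0 & 6.72 & 6.37 & 6.57\\
457/578 & 32.9 & 34.3 & 32.1 & 7.21 & 6.81 & 5.87\\
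458/478 & 38.6 & 41.6 & 39.1 & 7.97 & 7.72 & 7.14\\
555/777$^*$ & 34.4 & 29.1 & 29.9 & 7.42 & 6.42 & 5.46\\
456/678$^*$ & 47.4 & 40.9 & 36.9 & 9.17 & 8.71 & 6.74\\
\hline
rms error & & 3.9 & 5.7 & & 0.5 & 1.1\\
without starred pairs & & 3.3 & 5.2 & & 0.4 & 0.6\\
\hline
\end{tabular}
\end{table}

The derived expressions have the smaller rms error for both energies and probabilities, with one constant instead of four. One should keep in mind that the earlier energy fit was optimized for individual triplets rather than for these pairs. For eleven of the twelve pairs, (\ref{Pt}) falls short by a similar amount, between about 0.25 and 0.5. Most of the residual error therefore amounts to a single effect: the simulation contains roughly 20\% more 666 triplets, relative to the others, than predicted.

\subsection{The Aboav--Weaire parameter}

Kumar et al.\ \cite{Kumar} report $a/6=0.33$, $0.36$, $0.31$, $0.36$ and $0.30$ for five experimental samples. Our value is $0.307$.

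Other comparisons are less favourable. The Yukawa simulation gives $a=1.43$, and the fitted estimate of 1.22 in \cite{RH2} is closer to this than our 1.84. Dirindin and Coslovich \cite{Dirindin} obtain an experimental assortativity of $-0.22\pm0.06$, to be compared with $\rho=-0.31$. They also find that the assortativity depends on the range of the potential, which our model does not describe.

\section{Discussion and Outlook}
\label{disc}

We have derived the chain from ring sizes to local energies, and from there to probabilities, for a harmonic network. The effective temperatures turn out to be geometric quantities. A ring of the wrong size strains its neighbours, and these can close only by passing the strain on. The ring's own particles hold a fraction $3/\mu\approx0.61$ of the resulting energy. The inverse of this fraction, 1.65, accounts for the factor 1.7 observed in \cite{RH1}. If the bond lengths are free to adjust, closure costs nothing and $\mu_{\rm ring}=3$ is recovered (appendix B).

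The results are exact for the ensemble of section \ref{ens}, but that ensemble is an approximation to 2D-silica. It neglects the discreteness of ring sizes, the combinatorial entropy of the network, and the long-range part of the pair forces. We have no error bound for these steps at $\sigma^2\approx1$, so their justification is the comparison in section \ref{comp}. The overestimate of the simulated $a$ shows where they matter. Softer bonds reduce $a$, but in the example of appendix B they also spoil the value of $\mu_{\rm ring}$.

Two predictions can be checked with existing trajectories. A fit that separates the symmetric mode from the difference modes should reveal two triplet temperatures. Furthermore, the two far angles of a ring adjacent to a 5- or 7-ring should on average be distorted as strongly as its two near angles. Equation (\ref{mis}) holds for any topology, and could serve as the starting point for a treatment of integer ring sizes.

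\appendix

\section{Evaluation of the lattice sums}

For $L=12$ the $k_j$ are multiples of $30^\circ$ whose sum vanishes modulo $360^\circ$. Equation (\ref{ck}) is invariant under permutations of the $k_j$ and under a common change of sign. This reduces the 143 nonzero wave vectors to the 18 classes of table \ref{tk}.

\begin{table}[ht]
\caption{\label{tk}Wave vectors $(k_1,k_2,k_3)/30^\circ$, their multiplicity $M$, and $C=27c/2$.}
\centering\small
\begin{tabular}{lrrr|lrrr}
\hline
$k$ & $M$ & $X$ & $C$ & $k$ & $M$ & $X$ & $C$\\
\hline
0,1,11 & 6 & 2.7321 & 0.00106 & 1,4,7 & 12 & $-0.5$ & 0.80556\\
0,2,10 & 6 & 2 & 0.01786 & 1,5,6 & 12 & $-1$ & 1.78125\\
0,3,9 & 6 & 1 & 0.1 & 2,2,8 & 6 & 0.5 & 0.25\\
0,4,8 & 6 & 0 & 0.375 & 2,3,7 & 12 & $-0.3660$ & 0.73220\\
0,5,7 & 6 & $-0.7321$ & 1.13356 & 2,4,6 & 12 & $-1$ & 1.5625\\
0,6,6 & 3 & $-1$ & 2 & 2,5,5 & 6 & $-1.2321$ & 2.08923\\
1,1,10 & 6 & 2.2321 & 0.01077 & 3,3,6 & 6 & $-1$ & 1.5\\
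1,2,9 & 12 & 1.3660 & 0.06647 & 3,4,5 & 12 & $-1.3660$ & 2.10033\\
1,3,8 & 12 & 0.3660 & 0.26331 & 4,4,4 & 2 & $-1.5$ & 2.25\\
\hline
\end{tabular}
\end{table}

One finds $\sum MC=131.104$ and $\sum MCX=-120.805$. The formulas
\[
 \mu=\frac{9N}{2\sum MC},\qquad a=-\frac{2\sum MCX}{\sum MC}
\]
then give (\ref{num}). The classes with only even entries give $L=6$. Those with only multiples of three give $L=4$, for which $\mu=60/13$ and $a=24/13$.

The case $L=4$ provides a check of section \ref{cloud}. Opposite third neighbours coincide there, so symmetry requires $D=\mu-\frac92-\frac32b$ to vanish. With $b=1/13$ it does.

The denominator of (\ref{ck}) is positive, since $X\ge-3/2$ and $Y^2=27/4$ wherever equality holds. Hence $c(\bi k)$ is analytic and periodic, and the sums converge exponentially in $L$.

\section{Finite bond stiffness}

Let each bond of length $l$ have the stretching energy $k_b(\Delta l)^2/2$, shared equally between its two particles. We measure angles in radians and define $\kappa=K/(k_bl^2)$. The left side of (\ref{c3}) acquires the term $\sum\bi n\,\Delta l/l$, where $\bi n$ is the outward normal of each bond of the ring. If $x$ is extended by the components $\sqrt{k_b/K}\,\Delta l$, the argument leading to (\ref{key}) is unchanged.

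The squared norm of a projection is the squared distance from the span of the constraint vectors. With $\psi_{vr}=u_r+\bi p_r\cdot\bi d_{vr}$, this gives
\begin{equation}
\fl 36\sum_{rr'}u_rc_{rr'}u_{r'}=\min_{\bi p}\sum_{\langle rr'\rangle}\left\{\frac13\sum_{v\in r\cap r'}(\psi_{vr}-\psi_{vr'})^2+\kappa\,[(\bi p_r-\bi p_{r'})\cdot\bi n_{rr'}]^2\right\}.
\end{equation}
Insert a plane wave for $u$, and put $\bi p_r=(2\rmi/\sqrt3)\,\bi z\,u_r$. Let $z_j$ be the components of $\bi z$ along three bond normals at $120^\circ$ to each other, so that $\sum_jz_j=0$ and $|\bi z|^2=\frac23\sum_jz_j^2$. With $S_j=\sin(k_j/2)$ and $C_j=\cos(k_j/2)$ one obtains
\[
 \frac{27}2c(\bi k)=\min_{\bi z}\sum_j\left[(S_j-C_jz_j)^2+\frac13S_j^2(|\bi z|^2-z_j^2)+2\kappa S_j^2z_j^2\right].
\]
The coefficient of $z_j^2$ is $\omega_j=C_j^2+(2\kappa-\frac13)S_j^2+\frac29\sum_iS_i^2$. Minimizing under $\sum_jz_j=0$ yields
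\begin{equation}
 \frac{27}2c(\bi k)=\sum_jS_j^2\left(1-\frac{C_j^2}{\omega_j}\right)+\frac{(\sum_jS_jC_j/\omega_j)^2}{\sum_j1/\omega_j}. \label{ckk}
\end{equation}
For $\kappa=0$ this is a second derivation of the values in table \ref{tk}.

The local energy follows as in section \ref{cloud}. Put $\gamma=9c_0$, and let $p$ be the radial component of $\bi p$ on the first neighbours in the cloud $\mathcal P1_r$. This cloud has squared norm $4\gamma$. Its angles in ring $r$ equal $\frac23\gamma=\frac23(1+\sqrt3p/2)$, so the six particles of the ring carry the angular contribution $4\gamma^2$. Each of the six ring bonds and six outgoing bonds contributes $\kappa p^2=\frac43\kappa(1-\gamma)^2$, and the outgoing bonds count half. Therefore
\begin{equation}
 \mu_{\rm ring}=\frac{3\gamma}{\gamma^2+3\kappa(1-\gamma)^2}.
\end{equation}
For $\kappa\to\infty$ at fixed $L$, equation (\ref{ckk}) gives $c\to(3-X)/27$ and $1-\gamma=O(1/\kappa)$. Hence $\mu_{\rm ring}\to3$ and $a\to1$. As an intermediate example, $\kappa=1/6$ and $L=6$ give $\gamma=0.753$, $a=1.57$ and $\mu_{\rm ring}=3.78$.

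\end{document}
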